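# Random walks, avalanches with holes and oriented percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The domino avalanche of Kimball and Frisch remains equivalent to a system of branching random walks when it is allowed to develop holes. An exact identity for the gaps between the walkers gives a survival condition strictly weaker than Liggett's. It lowers the upper bounds on the thresholds of oriented percolation on the square lattice from 2/3 to 0.661 (bonds) and from 0.7491 to 0.726 (sites).

## I. Introduction

Dominos stand in rows $0,1,2,\dots$, each row being a copy of $\mathbb Z$ shifted by $1/2$ from the one above. Given the row above, they fall independently, with probability $0$, $q$ or $r$ according as none, one or both of their upper neighbors have fallen. Let $E(q,r)$ be the probability that the avalanche started by a single fallen domino is finite.

Kimball and Frisch [1] treat $r=1$. The avalanche is then solid, and its two edges encode a Bernoulli walk and a binary family tree. This gives $E=((1-q)/q)^2$ for $q>1/2$.

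For $r<1$ holes open, and the edges no longer determine the avalanche. The message of this paper is that a link with walks and branching survives, and that it is sharp enough to improve the known thresholds.

**Theorem.** *Let $1/2<q\le r\le1$.*

*(a) $E(q,r)<1$ whenever*
$$r\ \ge\ 4q(1-q)-(2q-1)^5. \tag{1}$$

*(b) $E<1$ for $q=r=0.726$, and also for $q=0.661$, $r=2q-q^2$. Hence oriented percolation on the square lattice has*
$$p_c^{\rm site}\le0.726,\qquad p_c^{\rm bond}\le 0.661 .$$

Liggett's condition [2] is (1) without its last term. The proof below is self-contained, and the bound it gives on $E$ is exact at $r=1$. Earlier work is discussed in Sec. V.

## II. Random walks

### A. Corridors

Consider levels $0,\dots,n$, staggered like the rows of dominos. Each site before level $n$ carries a random subset of the two arrows to its neighbors in the next level. Different sites are independent, but the law at each site is arbitrary.

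An *open walk* follows arrows until it reaches level $n$. Two walks cannot cross without meeting. In particular, the pointwise minimum and maximum of two open walks are open walks.

A *left wall* requires the position in one given level to be at least some $z$. A *right wall* requires it to be at most $z$. Fix a finite starting set in some level, and a family of walls called the corridor. Let $S$ be the event that an open walk from the starting set obeys the corridor, and let $h=P(S)$. When further walls $U,V$ are imposed on the walk, write $S_U$, $S_{UV}$, $h(U)$ and $h(UV)$.

### B. Two walls

**Lemma 1.** *If $U,V$ are on opposite sides, then $h(UV)\,h\le h(U)\,h(V)$. If they are on the same side, the reverse inequality holds.*

*Proof.* Suppose first that the walls are in the same level. If they are on the same side, one implies the other and the claim is clear. If they are on opposite sides, either $h(UV)=0$ or $S=S_U\cup S_V$. In the latter case $h\le h(U)+h(V)-h(UV)$, so
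$$h(U)h(V)-h(UV)h\ge[h(U)-h(UV)][h(V)-h(UV)]\ge0 .$$

Now use downward induction on $k$. Assume the lemma for all starting sets and corridors whenever $U$ and $V$ are both in levels greater than $k$. Let $U$ be in level $k$ and $V$ in a later level. By reflection, take $V$ to be a right wall.

For a starting set $C$ in level $k$ or $k+1$ with $h_C>0$, put $f(C)=h_C(V)/h_C$. The induction hypothesis says:

$(*)$ As long as $h_C$ stays positive, adding right walls in levels greater than $k$ cannot decrease $f$, and adding left walls there cannot increase it.

Let $C',C''$ lie in level $k+1$, with $\max C'\le\min C''$. Each is cut out of their union by a wall, so $f(C')\ge f(C'\cup C'')\ge f(C'')$.

The wall $U$ splits level $k$ into two half-lines. For a set in level $k$, $f$ is a weighted average of the values of $f$ on the sets to which its arrows may point. Hence there is a number $f_*$ such that $f\ge f_*$ on subsets of the left half-line and $f\le f_*$ on subsets of the right half-line.

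Condition on the arrows before level $k$. Let $C^-$ and $C^+$ be the sites reached, within the corridor, in the left and right half-lines.

If $U$ is a left wall, it admits $C^+$, so $h(UV)\le f_*h(U)$. On the complement of $S_U$, reveal the set $K$ of sites reachable from $C^+$ within the corridor, together with their arrows. This set misses level $n$. An open walk from $C^-$ must therefore pass to the left of $K$, where the arrows are unrevealed. Thus $K$ acts as a family of right walls, and $(*)$ gives
$$h(V)\ge h(UV)+f_*[h-h(U)] .$$
Multiplying by $h(U)$ gives $h(U)h(V)\ge h(UV)h$.

If $U$ is a right wall, it admits $C^-$, so $h(UV)\ge f_*h(U)$. Taking the minimum of two walks shows that $S_U\cap S_V=S_{UV}$. On the complement of $S_U$, the sites reachable from $C^-$ act as left walls. Therefore
$$h(V)\le h(UV)+f_*[h-h(U)] ,$$
which gives $h(U)h(V)\le h(UV)h$. ∎

### C. Empty sites

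Call a site of level 0 *connected* if an open walk starts there.

**Lemma 2.** *Let $A$ and $B$ be finite sets in level 0, to the left and to the right of the origin respectively. Given that the origin is connected, the events "no site of $A$ is connected" and "no site of $B$ is connected" have nonpositive covariance.*

*Proof.* Let $K_A$ and $K_B$ be the sets reachable from $A$ and $B$. If both events occur and the origin is connected, these sets miss level $n$ and an open walk from the origin passes between them. The probability of this is
$$\sum_{K,K'}P(K_A=K)\,P(K_B=K')\,h(K,K') .$$
Here the sum is over disjoint sets that miss level $n$, with $K$ acting as left walls and $K'$ as right walls.

Adding walls one at a time, Lemma 1 gives $h(K,K')\le h(K)h(K')/h$. Insert this and drop the disjointness requirement. The sum then factorizes into the required bound. ∎

## III. Avalanche

### A. Examples

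The case $r=q$ is oriented site percolation, and $r=2q-q^2$ is oriented bond percolation. In general, put
$$a=q/r,\qquad u=1-a,\qquad b=2a-1,\qquad \kappa=1-r,\qquad \theta=b/a^2 .$$
Then $1/2<a\le1$ and $\theta=1-(u/a)^2\in(0,1]$.

The avalanche can be built from independent choices. Each domino selects its left upper neighbor only, its right one only, or both, with probabilities $u,u,b$. Independently, it is *stuck* with probability $\kappa$. It falls exactly when it is not stuck and a selected neighbor has fallen.

### B. Equivalence

Define a branching random walk as follows. Generation $W_0$ occupies sites independently with probability $\theta$. Each walker of $W_n$ puts a child half a step to its left, half a step to its right, or on both sides, with probabilities $u,u,b$. Children on the same site merge, giving a set $Y_{n+1}$. Each child then dies with probability $\kappa$, and the survivors form $W_{n+1}$.

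Write $1/x_n$ for the density of $W_n$. The density of $Y_n$ is then $1/(rx_n)$. The walkers are related to the avalanche in two ways.

*Reading upward.* Place $W_0$ in row $n$. Let the dominos' selections determine the children, and let a child die when its domino is stuck. If $Y_n$ contains the initial domino, the avalanche reaches row $n-1$. Therefore
$$1-E\ \ge\ \limsup_{n}\frac1{r\,x_n}. \tag{2}$$

*Reading downward.* Let $\eta_n$ be the fallen set in row $n$ when all of row 0 has fallen. Then $W_n$ has the law of $\eta_n$ with each site kept independently with probability $\theta$.

This holds for $n=0$. Suppose it holds for $n$. A site of $\eta_n$ sends a child to a given side with probability $\beta=\theta a$, and to both sides with probability $\theta b=\beta^2$. The two sides are thus independent. Given $\eta_n$, sites therefore belong to $Y_{n+1}$ independently, with probability $0$, $\beta$ or $2\beta-\beta^2=\theta$ according to their number of neighbors in $\eta_n$. After the deaths these probabilities become $0,\theta q,\theta r$, as required.

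There are three consequences.

1. Since $q\le r$, the sets $\eta_n$ and $W_n$ decrease stochastically with $n$. In particular, $x_n$ is nondecreasing.
2. For $r=1$, every $\eta_n$ is full and $x_n=a^2/b$. Equation (2) then reads $E\le((1-q)/q)^2$, the exact value in [1].
3. Lemma 2 applies to $W_n$ and $Y_n$ for $n\ge1$.

For the third point, let each unstuck domino point to its selected neighbors, and number the levels from row $n$ back to row 0. The connected sites are then $\eta_n$. Erasing the arrows of each level-0 site with probability $1-\theta$ gives $W_n$. Adding a new first level, in which each arrow is present independently with probability $\beta$, gives $Y_{n+1}$.

### C. Gaps

The sets $W_n$ and $Y_n$ are translation invariant, with positive density and finite range of dependence. Their gaps therefore have all moments. Let $\langle\cdot\rangle$ denote expectation given a point at the origin, and let $L$ and $R$ be the distances to the adjacent points.

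A *left vacancy function* is a sum, with nonnegative coefficients, of indicators that finite sets to the left of the origin contain no point. Constants are allowed. Right vacancy functions are defined in the same way. For a left function $F$ and a right function $G$, Lemma 2 gives
$$\Gamma(F,G):=\langle F\rangle\langle G\rangle-\langle FG\rangle\ge0 .$$

Put $I=\mathbf 1\{L\ge2\}$. Since $L=1+I+(L-2)_+$, and each term is a vacancy function,
$$0\le\Gamma(I,G)\le\Gamma(L,G). \tag{3}$$

The mean distance to the next surviving child is also a vacancy function, whether we condition on the children or on their parents. Indeed, once all choices and deaths are fixed, an interval has no surviving child exactly when a certain finite set is unoccupied.

## IV. Branching process

### A. Squared gaps

Let $Q_n$ be the sum of the squared gaps of $W_n$ per unit length. Then
$$Q_n=1+2\sum_{j\ge1}P(W_n\text{ misses $j$ given consecutive sites}),$$
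so $Q_{n+1}\ge Q_n$.

During reproduction a gap $R$ takes two Bernoulli steps. It becomes $R+1-\sigma-\sigma'$, where $\sigma,\sigma'$ are independent and equal 1 with probability $a$, and 0 otherwise. In addition, each walker creates a new unit gap with probability $b$. The mean change in the sum of squares, per walker, is
$$-2bx_n+b^2+2au+b=2(a^2-bx_n).$$

For a child, let $R_1,R_2,\dots$ be the successive gaps to its right. Then
$$\hat R=R_1+\kappa R_2+\kappa^2R_3+\cdots$$
is its mean distance to the next surviving child. Two gaps merge when all the children between them die. Deaths therefore add $2\kappa L\hat R$ per child, on average.

Let $J_n$ be the mean sum of $L\hat R$ over the children, per walker of $W_n$. We have obtained the exact identity
$$\tfrac12x_n\,(Q_{n+1}-Q_n)=a^2-bx_n+\kappa J_n. \tag{4}$$

There are $x_n/(rx_{n+1})$ children per walker. In $Y_{n+1}$ we have $\langle L\rangle=rx_{n+1}$ and $\langle\hat R\rangle=x_{n+1}$. Hence
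$$J_n=x_nx_{n+1}-\frac{x_n}{rx_{n+1}}\,\Gamma_{Y_{n+1}}(L,\hat R). \tag{5}$$

### B. Steady limits

From now on $a$ is fixed and $\kappa\in[0,1)$ varies, with $r=1-\kappa$ and $q=ar$. Call a pair $(\kappa,x)$ *steady* if there are parameters $\kappa_i\to\kappa$ and indices $n_i\ge1$ such that $x_{n_i-1}$, $x_{n_i}$ and $x_{n_i+1}$, computed at $\kappa_i$, all tend to the finite value $x$.

Define
$$N=1-\kappa r,\qquad c=u+b\kappa,\qquad w=\frac{b-\kappa/r}{a^2},\qquad t=\Big(\frac ba-\kappa\Big)x-a,$$
and, for $\kappa>0$,
$$\Lambda=x^2-\frac{bx-a^2}{\kappa},\qquad M=q^2+crx-N,$$
$$\bar g=\frac{(1-w)\kappa\,(cx-a^2\kappa/r)+Nrc\Lambda}{1-u^2\kappa}.$$

**Proposition.** *Every steady pair satisfies*
$$\kappa x^2-bx+a^2\ge0 . \tag{6}$$
*If $\kappa>0$, it also satisfies*
$$t^2\le N\Lambda+M_+\,\bar g . \tag{7}$$

All the averages used in the proof are bounded along the defining sequence. We pass to a subsequence on which they converge, and keep the same symbols for their limits.

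Equations (4) and (5) give $bx-a^2\le\kappa J\le\kappa x^2$, which is (6). For $\kappa>0$ they also give
$$J\ge x^2-\Lambda,\qquad \Gamma_Y(L,\hat R)\le r\Lambda . \tag{8}$$
The second bound holds for both $Y_n$ and $Y_{n+1}$. The next two subsections prove (7).

### C. One more generation

Condition on $W_n$, with a walker at the origin, and define three conditional means.

- $D$ is the mean distance from the site $1/2$ to the first surviving child strictly to its right.
- $D^\circ$ is the mean distance from $1/2$ to the first surviving child of the walkers to the right of the origin. That child may be at $1/2$ itself.
- $G$ is the mean distance from $-1/2$ to the next surviving child, with the distance counted as zero unless the walker at the origin puts a child at $-1/2$.

Let $G^+$ denote $G$ for the next walker to the right. Then
$$G=a+b\kappa D+uD^\circ,\qquad D-D^\circ=r\,\mathbf 1\{R=1\}\,G^+ . \tag{9}$$
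The first relation separates the choices "both" and "left only". The second holds because the two distances differ only when a walker at 1 has a surviving child at $1/2$. All of $D$, $D^\circ$ and $G$ are right vacancy functions.

Assign a child with two parents to its left parent. For a walker's right child, the left gap is 1 if the walker also has a left child, and $L+1-\sigma$ otherwise. Its mean weight is $b+u(L+u)=a^2+uL$. For a walker's left child, the left gap is $L-\sigma$, which vanishes exactly when the child is assigned to the neighbor. Summing $L\hat R$, $\hat R$ and $1$ over the children gives
$$J_n=\big\langle(a^2+uL)D+(L-a)G\big\rangle, \tag{10}$$
$$\frac{x_n}r=\big\langle aD+(1-a\mathbf 1\{L=1\})G\big\rangle, \tag{11}$$
$$\frac{x_n}{rx_{n+1}}=2a-a^2\langle\mathbf 1\{L=1\}\rangle . \tag{12}$$

Equation (11) and the inequality $G\le a+cD$ supply the boundedness used above. Equation (12) shows that the probability of $L=1$ tends to $w$.

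Put $g=\Gamma_W(I,G)\ge0$, so that $\langle\mathbf 1\{L=1\}G\rangle=w\langle G\rangle+g$ in the limit. Average (9), shifting the origin to the next walker in its second relation. Together with (11), this gives
$$(1+urw)\langle G\rangle-c\langle D\rangle=a-urg,$$
$$(1-aw)\langle G\rangle+a\langle D\rangle=x/r+ag .$$
Since $c-ur=a\kappa$, the determinant is $a+c-a^2\kappa w=N/r$. The solution is
$$N\langle G\rangle=a^2r+cx+a^2\kappa r\,g, \tag{13}$$
$$N\langle D\rangle=(1+urw)x-(1-q)+r(1-u\kappa)\,g .$$

By (3), $\langle LD\rangle\le x\langle D\rangle$ and $\langle LG\rangle\le x\langle G\rangle-g$. Equation (10) therefore gives
$$J\le(a^2+ux)\langle D\rangle+(x-a)\langle G\rangle-g .$$
Substitute the solution and write $e=b-a\kappa$. Using $u(1+urw)+c=N-e^2/a^2$, we find
$$NJ\le\Big(N-\frac{e^2}{a^2}\Big)x^2+2ex-a^2+Mg=Nx^2-t^2+Mg .$$
With (8), this becomes
$$t^2\le N\Lambda+Mg . \tag{14}$$

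### D. The error term

It remains to show that $g\le\bar g$.

The first site available to a child of the next walker is at distance $R-1$ from $1/2$. That walker leaves a surviving child there with probability $q$. From any site, the mean distance to a later surviving child is at least $1/r$. Hence
$$D^\circ\ge R-1+\frac{1-q}r,\qquad G^+\ge \frac ar .$$
By (9),
$$G\ge a+c\Big(R-1+\frac{1-q}r\Big)+ab\kappa\,\mathbf 1\{R=1\}. \tag{15}$$

Lemma 2 gives $\langle I\,\mathbf 1\{R=1\}\rangle\ge(1-w)w$.

Next condition on $Y_n$. The variables $I$ and $R$ of $W_n$ are then independent, and their means are $\kappa+rI$ and $\hat R$, evaluated in $Y_n$. By (3) and (8),
$$\Gamma_W(I,R)=r\,\Gamma_Y(I,\hat R)\le r^2\Lambda .$$

Multiply (15) by $I$ and average, to obtain
$$\langle IG\rangle\ge(1-w)\Big[a+c\Big(x-1+\frac{1-q}r\Big)+ab\kappa w\Big]-cr^2\Lambda .$$
The bracket equals
$$a^2+cx+\kappa u\Big[\frac{1-b\kappa/a}{r}-\frac{bu}a\Big],$$
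which is at least $a^2+cx$ because $b\le a$.

Since $g=(1-w)\langle G\rangle-\langle IG\rangle$, Eq. (13) now yields
$$Ng\le(1-w)\big[\kappa(crx-a^2\kappa)+a^2\kappa rg\big]+Ncr^2\Lambda .$$
Finally, $(1-w)a^2=u^2+\kappa/r$, so $N-(1-w)a^2\kappa r=r(1-u^2\kappa)$. Solving for $g$ gives $g\le\bar g$. With (14), this proves the Proposition. ∎

### E. Extinction

Start from the solid avalanche and increase $\kappa$. The mean gap cannot cross a curve on which there is no steady pair.

**Lemma 3.** *Let $X$ be positive and continuous on $[0,\kappa_0]$, where $\kappa_0<1$. Suppose that every pair $(\kappa,X(\kappa))$ violates the conclusion of the Proposition. Then $1-E\ge1/(rX(\kappa_0))$ at $\kappa=\kappa_0$.*

*Proof.* At $\kappa=0$, the failure of (6) means that $X(0)>a^2/b=x_n$ for all $n$. By (2), it suffices to show that $x_n<X$ at $\kappa_0$ for all $n$. Suppose this fails. It then fails for all large $n$.

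Write $\kappa=\sin^2\phi$. By continuity, for each large $n$ there is a least $\phi_n$ at which $x_n=X$. Since $x_{n+1}\ge x_n$, the $\phi_n$ are nonincreasing and converge. The differences $\phi_{n-1}-\phi_{n+1}$ are summable, so along a subsequence
$$n(\phi_{n-1}-\phi_{n+1})\to0 .$$

The density $1/x_n$ is the probability of an event. It depends on $\kappa$ only through $m=n(n+1)/2$ independent death variables. Its derivative in $\kappa$ is the covariance of the event with the number of deaths, divided by $\kappa(1-\kappa)$. The Cauchy–Schwarz inequality gives
$$\Big|\frac{d}{d\phi}\frac1{x_n}\Big|\le\sqrt m\le n .$$

Along the subsequence, therefore, $1/x_{n\pm1}$ changes by $o(1)$ between $\phi_{n\pm1}$ and $\phi_n$. At the parameter $\phi_n$, the three numbers $x_{n-1},x_n,x_{n+1}$ thus tend to the same limiting value of $X$. This produces a steady pair on the graph of $X$, a contradiction. ∎

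Condition (6) alone already gives a bound. If $r>4q(1-q)$, take for $X$ a constant just above the smaller root in (6), or just above $a^2/b$ when $\kappa_0=0$. The result is
$$1-E\ge\frac{2q-r+\sqrt{r\,[r-4q(1-q)]}}{2q^2}. \tag{16}$$
This is Liggett's region, and (16) is exact at $r=1$. The improvements come from (7).

### F. Thresholds

**Sites.** Take $a=1$, $\kappa_0=0.274$ and $X=5/2$. Condition (6) fails for $\kappa<0.24$. For $0.24\le\kappa\le0.274$ we have
$$t=\tfrac32-\tfrac52\kappa,\qquad \Lambda=\tfrac{25}4-\tfrac3{2\kappa},\qquad M=\kappa t,\qquad \bar g=\frac{\kappa^3t}{r^2}+Nr\kappa\Lambda .$$
Condition (7) becomes
$$\frac{t^2}N\Big(1-\frac{\kappa^4}{r^2}\Big)\le\Lambda\,(1+\kappa^2rt).$$

The left side decreases with $\kappa$, because $5/t>(1-2\kappa)/N$. The right side increases, because $2/\kappa>1/r+5/(2t)$. At $\kappa=0.274$ the left side exceeds $0.820$ and the right side is below $0.811$. So (7) fails throughout, and Lemma 3 gives $1-E>0.55$ at $q=r=0.726$.

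**Bonds.** Take $a=1/1.339$, $\kappa_0=0.339^2$ and $X=5/2$. At $\kappa_0$ this is $q=0.661$, $r=2q-q^2$. Condition (6) fails for $\kappa<0.108$. On $[0.108,\kappa_0]$,
$$t\ge0.618,\qquad \Lambda\le0.365,\qquad 0.898\le N\le0.904,$$
$$r\le0.892,\qquad c\le0.31,\qquad 1-w\le0.35 .$$
These bounds give $M\le0.24$ and $\bar g\le0.13$. Hence
$$N\Lambda+M_+\bar g\le0.362<0.381\le t^2 ,$$
and Lemma 3 gives $1-E>0.45$. This completes part (b).

**The whole curve.** Put $\delta=2q-1$ and
$$d=4q(1-q)-r=r(4a^2\kappa-b^2).$$
Hypothesis (1) says that $d\le\delta^5$. Decreasing $\kappa$ at fixed $a$ increases both $q$ and $r$, so it preserves this hypothesis. Choose
$$X(\kappa)=\min\{2a^2/b,\ a/\sqrt\kappa\}.$$
Where $d<0$, we have $X=2a^2/b$ and (6) fails. It remains to show that (7) fails when $0\le d\le\delta^5$ and $x=a/s$, where $s=\sqrt\kappa$.

Since $q\le r\le4q(1-q)$, we have $q\le3/4$ and $\delta\le1/2$. Also $\kappa=\delta^2+d\le\delta^2+\delta^5$ and $\kappa\le(1-\delta)/2$. Treating $\delta\le0.48$ and $\delta\ge0.48$ separately gives $\kappa\le0.26$. Thus
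$$\delta\le s\le0.51,\qquad r\ge0.74,\qquad N\ge0.807,\qquad N/r\le1.092 .$$

Let $\varepsilon=2a-b/s$, so that $0\le\varepsilon<2a$. Direct substitution gives
$$\Lambda=\frac{a\varepsilon}\kappa,\qquad t=\frac12-\varepsilon\Big(1+\frac s2\Big),\qquad \varepsilon\Big(4-\frac\varepsilon a\Big)=\frac d{q\kappa}\le\frac{\delta^3}q\le\frac16 .$$
The last relation first gives $\varepsilon\le1/12$. Since $a>1/2$, it then gives $\varepsilon\le1/23$, and so $4-\varepsilon/a\ge3.91$. Consequently
$$t^2>0.198,\qquad N\Lambda=\frac Nr\,\frac{d}{\kappa^2(4-\varepsilon/a)}\le0.28\,\delta .$$

Two further bounds are needed. First, $w=\delta/(aq)\ge\delta\ge\kappa$, so $1-w\le r$. Second, $cq\le1/4$, because
$$\frac14-cq=\frac{\kappa+rb^2}4-b\kappa q\ge\frac{sb}2\,(\sqrt r-2sq)\ge0 .$$
It follows that
$$M=q^2+\frac{cq}s-N\le\frac1{4s}-0.24,\qquad \bar g\le\frac{s/4+N\Lambda/2}{0.935}\le0.42\,s .$$
Therefore
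$$N\Lambda+M_+\bar g\le0.28\,\delta+0.105-0.1\,s\le0.195<t^2 .$$

Lemma 3 now proves part (a). In the new strip $0\le d\le\delta^5$ it gives $1-E\ge\sqrt{1-r}/q$. ∎

## V. Comments

The two-parameter avalanche is the automaton of Domany and Kinzel [3], and its line $r=1$ is also called compact directed percolation. Thinning relations between this automaton and its dual, like the one in Sec. III B, are known [4].

The condition $r\ge4q(1-q)$ is due to Liggett [2], who adapted the renewal-measure method of Holley and Liggett [5]. It gives $2/3$ for bonds and $3/4$ for sites. Balister, Bollobás and Stacey [6] obtained $0.7491$ for sites. An earlier value of theirs, $0.72599$, was incorrect, as recorded in [6] and [7]. The bounds $2/3$ and $0.7491$ are the best previous ones that I know of. Series estimates place the true thresholds near $0.6447$ and $0.7055$ [8].

Lemma 2 is a form of an inequality conjectured by Konno. Van den Berg, Häggström and Kahn [9] proved a stronger statement for the contact process and for planar percolation with independent bonds. Near $r=1$ the two arrows at a site are negatively correlated, so that theorem does not apply directly.

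Andjel and Gray [10] proved a monotonicity theorem for extreme paths, and they note that it permits such dependence. They also treat a cluster that fails to cross as a wall. Lemma 1 is a weaker statement of the same kind, and its proof is included for completeness.

The new step is the estimate (7). For a renewal process, the gaps on the two sides of a point are independent, and using only the sign of their covariance leads back to Liggett's condition. Following one more generation shows that branching forces a definite negative covariance, which appears as the square $t^2$.

The exact critical curve is not determined here. Near $q=1/2$ the gain in (1) is of fifth order, so it does not change the leading parabola. The case $r<q$ is not covered.
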